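# Uniqueness, exact existence threshold and sharp asymptotics for the Schrödinger equation with critical combined powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $-\Delta u+u=u^{2^*-1}+\lambda u^{q-1}$ in $\mathbb R^N$ has at most one positive decaying solution, up to translation, for every $\lambda>0$, whenever $N\ge4$ and $2<q<2^*$, or $N=3$ and $4\le q<6$. This range is optimal. The solutions are nondegenerate and form one curve, along which the height is strictly monotone, and we find its blow-up rate with exact constants. In particular, for $\omega>0$ the equation $-\Delta u+\omega u=u^3+u^5$ in $\mathbb R^3$ has a positive decaying solution if and only if $\omega<3\pi^2/64$.

## 1. Introduction

Let $N\ge3$, $2^*=\frac{2N}{N-2}$, $2<q<2^*$ and $\lambda>0$. We study classical solutions of
$$-\Delta u+u=u^{2^*-1}+\lambda u^{q-1},\qquad u>0\ \text{ in }\mathbb R^N,\qquad u(x)\to0\ \text{ as }|x|\to\infty. \tag{$P_\lambda$}$$
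These include all positive $H^1$ solutions. After a translation, every solution is radial with $u'(r)<0$ for $r>0$, and it decays exponentially with $u'/u\to-1$ [8]. We always use this normalisation. Put
$$k=\tfrac{N-2}2,\qquad a=q-2,\qquad b=2^*-2=2/k,\qquad \gamma=2-ka\in(0,2),$$
$$U_1(x)=[N(N-2)]^{k/2}(1+|x|^2)^{-k},\qquad U_\varepsilon(x)=\varepsilon^{-k}U_1(x/\varepsilon).$$

### Previous results

* Ma and Moroz [10] treat $N\ge4$, and $N=3$ with $q>4$. They determine, up to multiplicative constants, the concentration scale and the norms of *ground states* as $\lambda\to0$.
* In the same range, ground states are unique and nondegenerate for *small* $\lambda$. This is due to Akahori, Ibrahim, Ikoma, Kikuchi and Nawa [1] for $N\ge5$, and to Coles and Gustafson [6] and Akahori and Murata [4] for $N=3,4$.
* Uniqueness for *all* $\lambda$ follows from Pucci and Serrin [11] when $3\le N\le6$ and $q>2^*-1$.
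* For $N=3$ and $2<q\le4$, ground states exist above some threshold value of $\lambda$ and not below it [2, 13]. For $q<4$ they also exist at the threshold.
* For $N=3$, $q<4$ and large $\lambda$ there are two solutions [13], as predicted by Dávila, del Pino and Guerra [7]. See [3] for a classification at large $\lambda$.
* Song and Zou [12] recently proved uniqueness for all $\lambda$ when both powers are *subcritical* and $N\ge5$. For $N=3,4$ and a larger power close to critical, they need the two powers to differ by at most $1$.

### New results

We assume throughout that
$$N\ge4,\ \ 2<q<2^*,\qquad\text{or}\qquad N=3,\ \ 4\le q<6. \tag{H}$$
Set $\lambda_*=\dfrac{8}{\sqrt3\,\pi}$ if $(N,q)=(3,4)$, and $\lambda_*=0$ otherwise. Write
$$f(u)=-u+\lambda|u|^au+|u|^bu,\qquad L=-\Delta-f'(u).$$

**Theorem 1.** *Assume (H).*

1. *$(P_\lambda)$ has a solution if and only if $\lambda>\lambda_*$. This solution $u_\lambda$ is unique up to translation.*
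2. *It is nondegenerate: the kernel of $L$ in $L^2$ is spanned by $\partial_1u_\lambda,\dots,\partial_Nu_\lambda$.*
3. *The map $\lambda\mapsto u_\lambda(0)$ is $C^1$, has negative derivative, and tends to $\infty$ as $\lambda\downarrow\lambda_*$.*

By [13], uniqueness fails for large $\lambda$ in every case excluded by (H). So (H) is necessary and sufficient for uniqueness at all $\lambda$. The threshold $3\pi^2/64$ in the abstract comes from the rescaling $\lambda=\omega^{-1/2}$.

Define $\varepsilon=\varepsilon(\lambda)$ by $U_\varepsilon(0)=u_\lambda(0)$, and let $\beta=\frac\gamma q\|U_1\|_q^q$. The symbol $\simeq$ means that the ratio tends to $1$.

**Theorem 2.** *Assume (H). Then $u_\lambda\le U_\varepsilon$ for all $\lambda>\lambda_*$. As $\lambda\downarrow\lambda_*$, we have $\varepsilon^ku_\lambda(\varepsilon\,\cdot)\to U_1$ in $\dot H^1\cap L^p$ for every $p>\frac N{N-2}$, and*
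$$\varepsilon\simeq\begin{cases}\big(\beta\lambda/\|U_1\|_2^2\big)^{1/(ka)},&N\ge5,\\[3pt] \Big(\dfrac{a\beta\lambda}{16\pi^2\log(1/\lambda)}\Big)^{1/a},&N=4,\\[6pt] \big(\beta\lambda/(2\sqrt3\,\pi)\big)^{2/(q-4)},&N=3,\ q>4,\\[3pt] \dfrac{\sqrt3\,\pi^2}{256}\,\dfrac{\lambda-\lambda_*}{|\log(\lambda-\lambda_*)|},&N=3,\ q=4.\end{cases}$$
*Moreover $\|u_\lambda\|_2^2=\frac\gamma q\lambda\|u_\lambda\|_q^q\simeq\beta\lambda\varepsilon^\gamma$, and*
$$\|\nabla U_1\|_2^2-\|\nabla u_\lambda\|_2^2\simeq\begin{cases}N\Big(\dfrac1\gamma-\dfrac1{\min\{2,N-2\}}\Big)\|u_\lambda\|_2^2,&(N,q)\ne(3,4),\\[6pt] \frac{9\pi^2}8\,(\lambda-\lambda_*)\,\varepsilon,&(N,q)=(3,4).\end{cases}$$

Thus the two-sided bounds of [10] become asymptotic equalities, hold for all positive solutions, and extend to the borderline case $(3,4)$.

The main new points are:

* global uniqueness and nondegeneracy for $N=4$, $2<q<3$ and for $N=3$, $4\le q<5$;
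* the monotonicity of the height;
* the exact cubic–quintic threshold, nonexistence at the threshold, and the blow-up rate there.

The other cases of uniqueness (Section 3) are the critical counterpart of [12], and we use the same substitution as that paper. For ground states with $\lambda_*=0$, leading-order information on the scale is also contained in [1, 4, 6].

Everything rests on the following statement, proved in Sections 2–6.

**Proposition 3.** *Assume (H). Let $u$ solve $(P_\lambda)$, and let $w$ be the regular radial solution of $Lw=0$ with $w(0)=1$. Then $w$ has exactly one zero in $(0,\infty)$, and $w(r)\to-\infty$ as $r\to\infty$.*

## 2. Preliminaries

Fix a solution $u$. Let $t=\log r$, and let a dot denote $d/dt$. Define
$$z=-ru'/u,\quad \zeta=z-k,\quad D=\dot z,\quad \rho=r^{N-2}u^2,\quad X=r^2u^b,\quad Y=\lambda r^2u^a,$$
$$G=X+Y-r^2,\quad M=bX+aY,\quad F=\tfrac aqY,\quad E=\tfrac2NX+F,$$
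$$Q=\tfrac\gamma qY-r^2,\quad \sigma=\gamma Y-2r^2,\quad \Pi=D-E,\quad K=kD+z(z-2k).$$
The radial equation is the first identity below. The others follow from it and the definitions.
$$D=z(z-2k)+G,\qquad \Pi=z(z-2k)+Q+kE,\qquad \sigma=2G-kM=2Q+\gamma F, \tag{2.1}$$
$$\dot\rho=-2\zeta\rho,\quad \dot X=(2-bz)X,\quad \dot Y=(2-az)Y,\quad \dot G=2G-zM,\quad \dot Q=2Q-\gamma zF, \tag{2.2}$$
$$(\rho D)^{\cdot}=\rho(\sigma-\zeta M),\qquad (\rho\Pi)^{\cdot}=2\rho Q,\qquad (\rho K)^{\cdot}=\rho z\sigma. \tag{2.3}$$
Here $\rho\Pi/2$ is the usual Pohozaev function. The weight $\rho$ vanishes at $r=0$ and decays exponentially at $r=\infty$. The other quantities are bounded near $0$ and are $O(r^2)$ at infinity.

**Lemma 4.** *We have $\Pi>0$, $K>0$ and $0<D\le2z$. The function $\sigma$ is positive before some time $t_1$ and negative after it. Also $\Pi/r\to1$ as $r\to\infty$, and*
$$\|u\|_2^2=\tfrac\gamma q\lambda\|u\|_q^q. \tag{2.4}$$

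Subcritical analogues of these inequalities appear in [12].

*Proof.* The functions $Q/r^2$ and $\sigma/r^2$ are strictly decreasing, while $\rho\Pi$ and $\rho K$ vanish at $t=\pm\infty$. So (2.3) gives $\Pi>0$, $K>0$, the claim on $\sigma$, and (2.4). Hence $D=\Pi+E>0$. Since $u'/u\to-1$, we have $\rho\Pi=-2\int_t^\infty\rho Q\simeq r^{N-1}u^2$, that is, $\Pi/r\to1$.

Finally,
$$\big(\rho(D-2z)\big)^{\cdot}=\rho z(2z-M).$$
On a maximal interval where $D>2z$, the function $z/r^2$ increases and $M/r^2$ decreases. So $\rho(D-2z)$ cannot first increase and later decrease there. It is positive inside the interval and vanishes at both ends, so no such interval exists. ∎

Identity (2.4) also shows that there is no solution for $\lambda=0$.

Put $\theta=w/u$, $\psi=-\rho\dot\theta$ and $W=\rho D\theta+\zeta\psi$. The equation $Lw=0$ and (2.3) give
$$\dot\psi=\rho M\theta,\qquad \dot W=\rho\sigma\theta,\qquad \psi(-\infty)=W(-\infty)=0. \tag{2.5}$$
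If $\theta$ were always positive, then $\psi$ would be positive and increasing, and $\dot\theta=-\psi/\rho\to-\infty$, which is absurd. So $\theta$ has a first zero $t_0$.

Suppose it has no other zero. Then $(r^{N-1}w')'\le\frac12r^{N-1}w<0$ for large $r$. So either $w\to-\infty$, or $w$ and $w'$ are bounded. To prove Proposition 3 it therefore suffices to show:

> **(∗)** $w$ has no second zero, and some combination of $uw$ and $uw'$ with polynomially bounded coefficients does not tend to $0$ at infinity.

## 3. The cases $N\ge5$ or $q\ge2^*-1$

Put $H=G/z$, $d=2-D/z=N-z-H$ and $Z=M-2Hd$. Lemma 4 gives
$$0\le d<\min\{2,z/k\}.$$

**Step 1: $Z>0$.** By (2.1),
$$kz^2Z=2GK-z^2\sigma. \tag{3.1}$$
As $r\to0$ we have $G\simeq Nz$ and, by (2.3), $K\simeq z\sigma/(N+2)$. So $Z>0$ for small $r$.

Suppose $Z$ has a first zero. There $G>0$, since $d\ge0$, and so $\sigma>0$ by (3.1). We have
$$\dot z=z(2-d),\qquad \dot H=Hd-M,\qquad \dot M=(2-bz)M+a(b-a)zY.$$
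At the zero, $M=2Hd$ and $\sigma=2H(z-kd)$. These relations give
$$k\dot Z=a\gamma zY-2(d-k)\sigma .$$
We show that this is positive, which is a contradiction.

If $N\ge6$, then $d<2\le k$ and we are done.

If $N\in\{3,4\}$ and $a\ge b-1$, then $2(d-k)<(2-k)d<(b-1)z\le az$. Since $0<\sigma<\gamma Y$, we are again done.

Let $N=5$. At the point in question put $\ell=\sigma/(a\gamma Y)$ and $\tau=(1-z/3)_+$, and let $\bar u$ be the value of $u$. We need $(2d-3)\ell<z$. At later times use the variable $y=\log(\bar u/u)$, so that $dy=z\,dt$. Since $\gamma\lambda u^a-2\ge a\gamma\lambda\bar u^a(\ell-y)$, the inequality $0<\rho K=-\int_0^\infty\rho\sigma\,dy$ gives
$$\ell<\frac{\int_0^\infty y\,r^5e^{-2y}\,dy}{\int_0^\infty r^5e^{-2y}\,dy}.$$
The inequality $K>0$ says that $dz/dy>\frac23(3-z)$. So $z\ge3(1-\tau e^{-2y/3})$ for $y\ge0$. As $d\log r/dy=1/z$, the weight $r^5e^{-2y}$ is a nonincreasing multiple of $e^{-y/3}(1-\tau e^{-2y/3})^{5/2}$. Therefore
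$$\ell<\frac{\int_0^\infty ye^{-y/3}\,dy}{\int_0^\infty e^{-y/3}\big(1-\frac52\tau e^{-2y/3}\big)\,dy}=\frac3{1-\frac56\tau}.$$
Also $2d-3<1-4\tau\le(1-\tau)(1-\frac56\tau)$. Hence $(2d-3)\ell<3(1-\tau)\le z$.

**Step 2: proof of (∗).** The function $\xi=-w/u'$ satisfies
$$\ddot\xi+(2H-N)\dot\xi+(N-1)\xi=0.$$
Put $T=1+z-H$ and $\mu=r^{N-2}u|u'|$. Then $\dot\mu=-T\mu$ and $\dot T=T^2+(2H-N)T+N-1+Z$. Hence
$$\Gamma=\mu\big((N-1)\xi-T\dot\xi\big)\qquad\text{satisfies}\qquad\dot\Gamma=-\mu Z\dot\xi,\quad\Gamma(-\infty)=0.$$
Initially $\dot\xi<0$. At a first zero of $\dot\xi$ we would have $\Gamma>0$. Then $\xi>0$, so $\ddot\xi<0$, which is impossible at such a zero. Thus $\xi$ is strictly decreasing, and $\Gamma$ is positive and increasing. This proves (∗).

## 4. The remaining cases: a reduction

In Sections 4–6, either $N=3$ and $2\le a<3$, or $N=4$ and $0<a<1$. Put
$$\mathcal E=\Pi E-\gamma\zeta F,\qquad S_m=\tfrac12\rho(\dot\Pi-m\Pi)=\rho\big((\zeta-\tfrac m2)\Pi+Q\big).$$
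Then $S_m(\pm\infty)=0$, and (2.2)–(2.3) give
$$\dot S_m=\rho\big(\mathcal E+\Pi^2+(2-m)Q-k\gamma F\big). \tag{4.1}$$
Since $\gamma F=a(Q+r^2)$, the case $m=\gamma$ reads
$$\dot S_\gamma=\rho\,(\mathcal E+\Pi^2-kar^2). \tag{4.2}$$

**Lemma 5.** *If $N=3$, then $\Pi^2\le kar^2$.*

*Proof.* The function $\Pi/r$ has limits $0$ and $1$ at the two ends, and $ka=a/2\ge1$. So it suffices to consider an interior maximum, where $S_1=0$ and $\dot S_1\le0$.

There $Q=(1-z)\Pi$. With $\delta=\Pi-z+1$, (2.1) gives $E=2z\delta$. The inequality $\dot S_1\le0$ becomes $(1+2z)\Pi\delta\le az(Q+r^2)$. Hence
$$\Pi^2-r^2=\Pi\delta-(Q+r^2)\le(Q+r^2)\Big(\frac{az}{1+2z}-1\Big).$$
Recall that $Q+r^2>0$. If $z\le1$, the right side is nonpositive because $a<3$. If $z>1$, then $Q<0$ and the right side is at most $(\frac a2-1)r^2$. ∎

**Lemma 6.** *Let $m=\gamma$ if $N=3$, and $m=1$ if $N=4$. At every point where $\mathcal E\le0$ we have $S_m\ge0$.*

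*Proof.* Suppose $\mathcal E(\bar t)\le0$ and $S_m(\bar t)<0$. Then $\zeta>0$ on $[\bar t,\infty)$, so $(X/Y)^{\cdot}<-\gamma X/Y$ there. As long as $S_m<0$ we have $\dot\Pi<m\Pi\le\gamma\Pi<\gamma D$. Therefore
$$\frac{\mathcal E}Y=\frac2N\,\frac{\Pi X}Y+\frac aq(\Pi-\gamma\zeta)$$
decreases, and $\mathcal E$ stays nonpositive.

We claim that $\dot S_m\le0$ during this time. For $N=3$ this follows from (4.2) and Lemma 5.

For $N=4$, the inequality $S_1<0$ means $Q<-(z-\frac32)\Pi$. Inserting this in (2.1) gives $(z-\frac12)(\Pi-z+\frac32)<E-\frac34$. Hence
$$\Pi^2+Q<\Pi\big(\Pi-z+\tfrac32\big)<\frac{\Pi E}{z-\frac12}\le\frac{\gamma\zeta F}{z-\frac12}<\gamma F,$$
and the claim follows from (4.1).

Thus $S_m\le S_m(\bar t)<0$ at all later times. This contradicts $S_m(\infty)=0$. ∎

We return to $w$. On $(-\infty,t_0]$ we have $\psi>0$ and
$$(W-\rho\Pi\theta)^{\cdot}=\gamma\rho F\theta+\Pi\psi>0.$$
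So $W>0$ there. Since $W=\zeta\psi$ at $t_0$, we get $\zeta>0$ on $[t_0,\infty)$. Consequently $W<0$ at a second zero of $\theta$, if there is one.

It now suffices to find
$$t_3\ge\max\{t_0,t_1\}\quad\text{with}\quad\theta<0\text{ on }(t_0,t_3]\quad\text{and}\quad W(t_3)\ge0. \tag{4.3}$$
Indeed, by (2.5), $W$ strictly increases after $t_3$ as long as $\theta<0$. So $\theta$ has no second zero and $W\not\to0$, which is (∗).

If $W$ has no zero before $t_1$, then $t_3=\max\{t_0,t_1\}$ satisfies (4.3). So assume that $W$ has a first zero $t_2\in(t_0,t_1)$. Then $\theta<0$ on $(t_0,t_2]$. Since $\zeta\psi=W-\rho D\theta$, we also have $\psi>0$ on $(-\infty,t_2]$.

**Lemma 7.** *For every positive nondecreasing function $\phi$ on $(-\infty,t_2]$,*
$$\int_{-\infty}^{t_2}\rho\sigma\zeta\phi\,dt>0.$$

*Proof.* Let $J=\sigma/M$ on $(-\infty,t_2]$. As a function of $u^a$, it is a positive affine function divided by a positive strictly convex one. So $\dot J$ changes sign at most once, and only from $+$ to $-$.

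The function $V=J\psi-W$ satisfies $\dot V=\dot J\psi$ and $V(-\infty)=0<V(t_2)$. Hence $V>0$, and
$$(\dot\theta/D)^{\cdot}=\frac{MV}{\rho D^2}>0.$$
So $\theta$ is a strictly convex function of $\zeta$. Since $W(t_2)=0$, its tangent line at $t_2$ is $-c_0\zeta$ for some $c_0>0$. Therefore
$$0=W(t_2)=\int_{-\infty}^{t_2}\rho\sigma\theta>-c_0\int_{-\infty}^{t_2}\rho\sigma\zeta .$$
This is the case $\phi=1$. In general $\zeta\phi\ge\zeta\phi(\hat t)$, where $\hat t$ is the zero of $\zeta$. ∎

For $t\ge t_2$, while $\theta<0$, define
$$n=\dot\theta/\theta,\qquad \kappa=\frac W{\rho\theta}=D-\zeta n,\qquad j=\Pi-\kappa=\zeta n-E.$$
By (2.3) and (2.5),
$$\dot n=2\zeta n-n^2-M,\qquad\dot\kappa=(2\zeta-n)\kappa+\sigma,\qquad \frac{dj}{dt}=2\zeta j+\kappa n-\gamma F. \tag{4.4}$$
At $t_2$ we have $\kappa=0$, $\dot\kappa>0$ and $j>0$. Let $(t_2,t_*)$ be the maximal interval on which $\theta<0$, $\kappa>0$ and $j>0$. On it $n>0$, so $|\theta|$ increases.

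If $t_*<\infty$ and $j(t_*)>0$, then $\kappa(t_*)=0$ and $\sigma(t_*)=\dot\kappa(t_*)\le0$. In that case $t_3=t_*$ satisfies (4.3). It remains to exclude two possibilities:
$$\textbf{(A)}\ \ t_*<\infty\text{ and }j(t_*)=0;\qquad\qquad\textbf{(B)}\ \ t_*=\infty.$$

## 5. Dimension three

Let $\mathcal Y(t)=\int_{-\infty}^t\rho\mathcal E$. By (4.2) and Lemma 5, which is strict near $r=0$, we have $\mathcal Y>S_\gamma$. Also $\mathcal Y>0$ while $\zeta\le0$. At a first zero of $\mathcal Y$ we would have $\mathcal E\le0$ and $S_\gamma<0$, contrary to Lemma 6. So $\mathcal Y>0$ everywhere.

By (2.3) and (4.4),
$$(\rho\zeta\Pi)^{\cdot}=\rho\,(\mathcal E+\Pi^2+\zeta\sigma),\qquad(\rho\zeta j)^{\cdot}=\rho\big(\mathcal E+j(\Pi+\kappa)\big).$$
Integrate the first identity up to $t_2$, where $j=\Pi$, and the second from $t_2$ on. For $t_2\le t<t_*$ this gives
$$\rho\zeta\Pi\ \ge\ \rho\zeta j\ \ge\ \mathcal Y(t)+\int_{-\infty}^{t_2}\rho\sigma\zeta\ >\ \int_{-\infty}^{t_2}\rho\sigma\zeta .$$
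The last integral is a positive constant by Lemma 7. This excludes (A). It also excludes (B), because $\rho\zeta\Pi\to0$.

## 6. Dimension four

Here $\zeta=z-1$ and $\gamma=2-a$. Put
$$\chi=\frac X2,\quad s=\sqrt{\zeta^2+\chi},\quad c=\frac\zeta s,\quad\omega=\frac\chi{\zeta^2}=\frac{1-c^2}{c^2},\quad\nu=n-\frac\chi\zeta=\frac{j+F}\zeta,\quad\delta=s^2-1-c\kappa.$$
For $t\ge t_2$ we have $0<c<1$. We will find an invariant region for the three quantities
$$h=\frac\kappa\nu,\qquad A=\frac\zeta\omega=\frac{\zeta^3}\chi,\qquad B=1+\frac\delta F.$$

### Step 1. Initial values

We claim that
$$h(t_2)=0,\qquad B(t_2)>1,\qquad\zeta>0.35\ \text{ on }[t_2,\infty). \tag{6.1}$$
The first is clear. Next,
$$\big(\rho(s^2-1)\big)^{\cdot}=2\rho\zeta(Y-r^2).$$
Since $\gamma<2$, the function $(Y-r^2)/\sigma$ is positive and increasing on $(-\infty,t_2]$. Lemma 7 gives $s(t_2)>1$, so $B(t_2)>1$.

For the third claim let $R=r^4u^2$ and $I=\int_{-\infty}^tR$, so that $\dot R=2(1-\zeta)R$. Lemma 7 with $\phi=r^2/\sigma$ gives $I/R>\frac12$ at $t_2$. The increasing function
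$$\varphi(z)=\frac12\sum_{i\ge0}\frac{(z/2)^i}{i+2}=\frac{-z-2\log(1-z/2)}{z^2}\qquad(0<z<2)$$
satisfies $(2-z)(z\varphi'+2\varphi)=1$. So, while $z<2$,
$$(R\varphi(z)-I)^{\cdot}=R\varphi'(z)K>0,$$
and hence $I/R<\varphi(z)$. Since $\varphi(1.35)=0.492\ldots<\frac12$, we get $z(t_2)>1.35$.

### Step 2. Equations for $h$, $A$, $B$

We have $D=\kappa+\zeta\nu+\chi$, $M=4\chi+qF$, $\dot\chi=-2\zeta\chi$ and $\dot F=(2-az)F$. By (2.1), $s^2-1=\Pi-Q-F$. Therefore
$$Q=(1-c)\kappa+j-BF,\qquad\sigma=2(1-c)\kappa+2\zeta\nu-2\delta-qF. \tag{6.2}$$
Differentiating and using (4.4), we find
$$(s^2)^{\cdot}=2\zeta(\kappa+\zeta\nu),\qquad\dot\nu=(2\zeta-n)\nu-qF+\omega\kappa,$$
$$\dot c=(1-c^2)(s+c\nu+\kappa/s)=cn-c^3\nu(1-h/A).$$
Insert these and (6.2) into $\dot\delta=(s^2)^{\cdot}-\dot c\kappa-c\dot\kappa$. The result is $\dot\delta=2c\delta+qcF+\Omega$, where
$$\Omega=2(\zeta-c)\big(\zeta\nu+(1-c)\kappa\big)+c^3\kappa\nu(1-h/A).$$
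Consequently
$$\dot B=(B-1)\big(az-2(1-c)\big)+qc+\Omega/F, \tag{6.3}$$
$$\dot h=2\zeta+2(1-c)h-\omega h^2+\frac F\nu\big(q(h-1)-2(B-1)\big), \tag{6.4}$$
$$\dot A=A\,(3D/\zeta+2\zeta)>3\zeta^2+2\zeta A. \tag{6.5}$$

### Step 3. The invariant region

Let $\Psi(h)$ equal $h/2$ on $[0,\frac12]$, $h^2$ on $[\frac12,1]$, and $h$ on $[1,\infty)$. We claim that
$$B>\max\{1,h\},\qquad A>\Psi(h) \tag{6.6}$$
on $[t_2,t_*)$, and also at $t_*$ if it is finite. By (6.1) this holds at $t_2$.

Consider a time in this range at which (6.6) holds with weak inequalities. Then $\delta\ge0$, so $s\ge1$ and $c\le\zeta$. Also $F/\nu\le\zeta$, because $j\ge0$, and
$$2(1-c)=\frac{2c^2}{1+c}\,\omega\le c\,\omega\le\omega.$$
From (6.4),
$$\dot h\le2\zeta+2(1-c)h-\omega h^2+a\zeta(h-1)_+. \tag{6.7}$$

If $h\ge1$, then $h\le A$, so $\Omega\ge2(\zeta-c)F$. In that case (6.3) and (6.4) give
$$\dot B-\dot h\ \ge\ (B-h)\Big(az-2(1-c)+\frac{2F}\nu\Big)+ac+a(h-1)+2(1-c)(h-1)^2. \tag{6.8}$$

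We now check that the motion is strictly inward on each of the five closed boundary pieces.

1. **$B=1$.** We have $\zeta-c=c\,\frac{s^2-1}{s+1}\ge\frac{c^2\kappa}{2s}$. Since $h\le2\Psi(h)\le2A$, this gives $\Omega\ge c^3\kappa\nu(2-h/A)\ge0$. So $\dot B\ge qc>0$.

2. **$B=h\ge1$.** By (6.8), $\dot B-\dot h\ge ac>0$.

3. **$A=h\ge1$.** Here $\omega h=\zeta$. By (6.7), (6.5) and $a<1$,
$$\dot h\le3\zeta-\zeta h+\zeta(h-1)=2\zeta<\dot A.$$

4. **$A=h^2$ with $\frac12\le h\le1$.** Here $\omega h^2=\zeta$, so $2h\dot h\le2h\zeta+2c\zeta\le2h\zeta+2\zeta^2$. Hence
$$\dot A-2h\dot h>\zeta\big(\zeta-2h(1-h)\big)\ge\zeta\big(\zeta-\tfrac12\big).$$
This is positive, because $1\le s^2=\zeta^2(1+\omega)\le\zeta^2(1+4\zeta)$ forces $\zeta>\frac12$.

5. **$A=h/2$ with $h\le\frac12$.** Here $\omega h^2=4\zeta A$. Using $\zeta>0.35$ and $A=\zeta c^2/(1-c^2)$,
$$\dot A-\tfrac12\dot h>3\zeta^2-\zeta+2A(2\zeta-1+c)>\zeta\Big(0.05-\frac{2c^2(0.3-c)_+}{1-c^2}\Big).$$
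The last fraction is at most $0.008/0.91$, so this is positive.

Therefore (6.6) has no first time of failure, and the claim is proved.

### Step 4. Excluding (A)

In case (A), at $t_*$ we have $\kappa=\Pi$, $n=E/\zeta$ and $0\ge dj/dt=\mathcal E/\zeta$. Lemma 6 gives $\dot\Pi\ge\Pi$.

On the other hand, $F=\zeta\nu=\zeta\Pi/h$ at $t_*$. So (2.3) and (6.2) give
$$\frac{\dot\Pi}{2\Pi}=\zeta+\frac Q\Pi=1-c-\zeta\Big(\frac Bh-1\Big). \tag{6.9}$$
If $c>\frac12$, this is less than $\frac12$ by (6.6), a contradiction.

If $c\le\frac12$, then $\omega\ge3$. So $3\zeta^2\le\chi<D\le2\zeta+2$, which gives $\zeta<1.25$. Then $A\le\zeta/3<1$, and (6.6) yields $h<1$ and $h^2\le\Psi(h)<\zeta/3$. Hence
$$\zeta(B/h-1)>\sqrt{3\zeta}-\zeta>\tfrac12 ,$$
where the last inequality holds on $[0.35,1.25]$ by concavity. Again (6.9) is less than $\frac12$, a contradiction.

### Step 5. Excluding (B)

In case (B) we have $0<\rho j<\rho\Pi\to0$, and $(\rho j)^{\cdot}\ge-\gamma\rho F$ by (4.4). The logarithmic derivative of $\rho F$ is $4-qz$, which tends to $-\infty$. Hence
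$$\rho j\le\gamma\int_t^\infty\rho F=o(\rho F).$$
So $j=o(F)$. It follows that $F/\nu\to\infty$, $\nu\to0$ and $\kappa=\Pi-j\to\infty$. In particular $h\ge1$ for large $t$, and (6.8) gives
$$\frac d{dt}\log\big(F(B-h)\big)\ge2c+\frac{2F}\nu\longrightarrow\infty.$$
This contradicts $0<F(B-h)\le F+s^2=O(e^{2t})$.

The proof of Proposition 3 is complete. ∎

## 7. Uniqueness, nondegeneracy and monotonicity

**Uniqueness.** We use the classical shooting argument, as in [9]. For $\alpha>0$ and $\lambda\ge0$, let $u(\cdot;\alpha)$ be the radial solution of $\Delta u+f(u)=0$ with $u(0)=\alpha$. Let $\Phi(u)=\int_0^uf$. The energy $\frac12u'^2+\Phi(u)$ is nonincreasing in $r$.

Let $\mathcal N$ be the set of $(\alpha,\lambda)$ for which $u$ has a zero. Let $\mathcal P$ be the set for which the energy becomes negative while $u$ is still positive. These sets are open and disjoint.

For $u>0$, the inequality $\Phi(u)\ge0$ implies $f(u)>0$. So outside $\mathcal P$, the solution decreases as long as it is positive. Outside $\mathcal N\cup\mathcal P$ it has a limit $l\ge0$ with $f(l)=0$ and $\Phi(l)\ge0$, so $l=0$. Thus the complement of $\mathcal N\cup\mathcal P$ corresponds exactly to the solutions of $(P_\lambda)$.

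Fix $\lambda$, and let $u_0=u(\cdot;\alpha_0)$ solve $(P_\lambda)$. By Proposition 3 we can choose $r_1$ such that $f'<0$ on $[0,2u_0(r_1)]$, $w(r_1)<0$ and $w'(r_1)<0$. For $\alpha\ne\alpha_0$ close to $\alpha_0$, the function
$$v=\frac{u_0-u(\cdot;\alpha)}{\alpha-\alpha_0}$$
has $v(r_1)>0$ and $v'(r_1)>0$. Beyond $r_1$, both $v$ and $r^{N-1}v'$ increase as long as $0<u(\cdot;\alpha)<2u_0(r_1)$.

* If $\alpha>\alpha_0$, then $u(\cdot;\alpha)\le u_0-(\alpha-\alpha_0)v(r_1)$ while it is positive. So it must vanish, and $(\alpha,\lambda)\in\mathcal N$.
* If $\alpha<\alpha_0$, then $u(\cdot;\alpha)$ cannot decrease to $0$. So $(\alpha,\lambda)\in\mathcal P$.

The heights of solutions therefore form a closed discrete subset of $(0,\infty)$. The interval between two consecutive heights would be covered by the disjoint open sets $\mathcal N$ and $\mathcal P$, and would meet both. This is impossible, so there is at most one solution.

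**Nondegeneracy.** By Proposition 3, $L$ has no bounded radial kernel. On spherical harmonics of degree one, the radial part of $L$ has the positive zero mode $-u'$. So $0$ is its lowest eigenvalue and is simple. For higher degrees the radial part is strictly larger and has no kernel. This proves Theorem 1(2).

**Monotonicity.** On radial functions in $H^1\cap C_0$, consider the $C^1$ map
$$(\lambda,u)\mapsto u-(1-\Delta)^{-1}\big(u_+^{2^*-1}+\lambda u_+^{q-1}\big).$$
Its nontrivial zeros are the solutions of $(P_\lambda)$. At such a zero, its derivative in $u$ is an injective compact perturbation of the identity. By the implicit function theorem and uniqueness, the set $\Lambda$ of those $\lambda>0$ for which a solution exists is open. Moreover $u_\lambda$ is $C^1$ on $\Lambda$, with $L\partial_\lambda u_\lambda=u_\lambda^{q-1}$.

Let $g$ be the radial solution of $Lg=0$ on $(0,\infty)$ that decays at infinity. It is independent of $w$, so we can normalise it by $Lg=\delta_0$. Then $g>0$ near the origin. The quotient $g/w$ is strictly monotone on each side of the zero of $w$, and tends to $0$ at infinity. So $g$ has at most one zero.

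We have $Lu=-u^{q-1}\phi$, where $\phi=bu^{b-a}+a\lambda$ is positive and decreasing. Hence $\int gu^{q-1}\phi=-u(0)<0$. So $g$ changes sign exactly once, at some $\bar r$, and
$$\phi(\bar r)\,\partial_\lambda u_\lambda(0)=\phi(\bar r)\int gu^{q-1}\le\int gu^{q-1}\phi<0 .$$

## 8. Blow-up and the existence range

### 8.1. The pointwise bound

Bounds of this type go back to Atkinson and Peletier [5]. Let $\alpha=u(0)=U_\varepsilon(0)$. The function $P=z\,r^{-2}u^{-1/k}$ satisfies $\dot P/P=K/(kz)>0$. Since $\sigma>0$ near the origin, $\lambda\alpha^a>1$. So
$$P(0+)=\frac{f(\alpha)}{N\alpha^{1+1/k}}>\frac{\alpha^{1/k}}N.$$
Integrating $(u^{-1/k})'=rP/k$ gives
$$u^{-1/k}\ge\alpha^{-1/k}+\frac{\alpha^{1/k}r^2}{N(N-2)}=U_\varepsilon^{-1/k}.$$
Thus $u\le U_\varepsilon$.

### 8.2. Leading order

Consider any sequence of solutions with $\lambda$ bounded and $\varepsilon\to0$. The function $v=\varepsilon^ku(\varepsilon\,\cdot)$ satisfies
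$$-\Delta v+\varepsilon^2v=v^{2^*-1}+\lambda\varepsilon^\gamma v^{q-1},\qquad v(0)=U_1(0),\qquad0<v\le U_1.$$
By continuous dependence for the ODE and dominated convergence, $v\to U_1$ in $L^p$ for every $p>\frac N{N-2}$. Under (H) this includes $p=q$. So (2.4) gives
$$\|u\|_2^2\simeq\beta\lambda\varepsilon^\gamma. \tag{8.1}$$
Testing the equation with $v$ now gives $\|\nabla v\|_2\to\|\nabla U_1\|_2$. Hence $v\to U_1$ in $\dot H^1$.

We claim that
$$\|u\|_2^2\simeq\begin{cases}\|U_1\|_2^2\,\varepsilon^2,&N\ge5,\\ 16\pi^2\varepsilon^2\log(1/\varepsilon),&N=4,\\ 2\sqrt3\,\pi\,\varepsilon,&N=3.\end{cases} \tag{8.2}$$
For $N\ge5$ take $p=2$ above.

For $N=3,4$ write $u=(1-\Delta)^{-1}(u^{2^*-1}+\lambda u^{q-1})$. The operator $(1-\Delta)^{-1}$ maps $L^p$ to $L^2$ for $1<p\le2$. Take $p$ slightly larger than $\max\{1,\frac N{2k(q-1)}\}$. Then
$$\|u^{q-1}\|_p\le C\varepsilon^{N/p-k(q-1)}=o(\varepsilon^k),$$
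because the exponent is close to $k+\min\{\gamma,ka\}$. For the other term, Plancherel's theorem gives
$$\big\|(1-\Delta)^{-1}u^{2^*-1}\big\|_2^2=\frac{\varepsilon^{2k}}{(2\pi)^N}\int_{\mathbb R^N}\frac{\big|\widehat{v^{2^*-1}}(\varepsilon\xi)\big|^2}{(1+|\xi|^2)^2}\,d\xi .$$
Here $v^{2^*-1}\to U_1^{2^*-1}$ in $L^1\cap L^2$. Put $m_N=\int U_1^{2^*-1}$, so that $m_3=4\pi\,3^{1/4}$ and $m_4=8\sqrt2\,\pi^2$. The last integral is asymptotic to $\pi^2m_3^2$ if $N=3$, and to $2\pi^2m_4^2\log(1/\varepsilon)$ if $N=4$. This proves (8.2).

For $(N,q)=(3,4)$ we have $\gamma=1$ and $\beta=3\pi^2/4$. Comparing (8.1) with (8.2) shows in every case that
$$\lambda\to\lambda_*. \tag{8.3}$$
The same comparison gives the first three formulas for $\varepsilon$ in Theorem 2.

### 8.3. End of the proof of Theorem 1

Let $(\lambda_-,\lambda_+)$ be a component of $\Lambda$. As $\lambda\downarrow\lambda_-$, the height $u_\lambda(0)$ increases to a limit $\alpha_-\le\infty$.

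If $\alpha_-$ were finite, then $(\alpha_-,\lambda_-)$ would lie outside the open set $\mathcal N\cup\mathcal P$. This would give a solution at $\lambda_-$. That is impossible for $\lambda_-=0$ by (2.4), and for $\lambda_->0$ because $\Lambda$ is open.

So $\alpha_-=\infty$, and (8.3) gives $\lambda_-=\lambda_*$. Hence $\Lambda$ has at most one component. It is known that $(P_\lambda)$ has a solution for all sufficiently large $\lambda$, for every $N\ge3$ and $2<q<2^*$; see [10, Theorem 1.1] and the references there. Therefore $\Lambda=(\lambda_*,\infty)$. ∎

### 8.4. The rate for $N=3$, $q=4$

Put $\eta=3^{1/4}\varepsilon^{1/2}$ and $\ell=\log(1/\varepsilon)$, so that $U_\varepsilon=\eta(\varepsilon^2+r^2)^{-1/2}$. The function $d=U_\varepsilon-u\ge0$ satisfies $d(0)=0$ and $\Delta d\le\lambda U_\varepsilon^3$. Hence
$$0\le d\le\lambda\int_0^\infty rU_\varepsilon^3\,dr=O(\eta).$$
For small $\varepsilon$, the maximum principle gives $u\le C\eta e^{-r/2}$ for $r\ge1$.

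Let $g=u^5+\lambda u^3$. These two bounds and $u\le U_\varepsilon$ yield
$$\|U_\varepsilon^5-u^5\|_1=O(\eta\varepsilon),\qquad\int u^3=4\pi\eta^3\big(\ell+O(1)\big),\qquad\int|x|\,g=O(\eta\varepsilon).$$
Since $\int U_\varepsilon^5=4\pi\eta$, we obtain $\int g=4\pi\eta\,\big(1+\sqrt3\,\lambda\varepsilon\ell+O(\varepsilon)\big)$.

The kernel of $(1-\Delta)^{-2}$ is $e^{-|x|}/(8\pi)$. Therefore
$$\|u\|_2^2=\frac1{8\pi}\Big(\int g\Big)^2+O\Big(\int g\int|x|g\Big)=2\sqrt3\,\pi\varepsilon\,\big(1+2\sqrt3\,\lambda\varepsilon\ell+O(\varepsilon)\big).$$

Next,
$$d=\frac1{4\pi|x|}*(U_\varepsilon^5-g)+\frac{1-e^{-|x|}}{4\pi|x|}*g.$$
By Newton's theorem for radial functions, the first term is $O(\eta\varepsilon\ell/r)$. The second is $\frac1{4\pi}\int g+O(\eta r+\eta\varepsilon)$. So $d=\eta\,(1+O(r+\varepsilon\ell/r))$ for $r\le1$. Use this for $r\ge\varepsilon\ell$, and use $d=O(\eta)$ for smaller $r$. We find
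$$\int_{|x|<1}U_\varepsilon^3d=4\pi\eta^4\big(\ell+O(\log\ell)\big).$$
Hence
$$\|u\|_4^4=\|U_\varepsilon\|_4^4-4\int_{|x|<1}U_\varepsilon^3d+O(\varepsilon^2)=3\pi^2\varepsilon\Big(1-\big(\tfrac{16}\pi+o(1)\big)\varepsilon\ell\Big).$$
Since $2\sqrt3\,\lambda_*=16/\pi$, identity (2.4) gives
$$\lambda=\frac{4\|u\|_2^2}{\|u\|_4^4}=\lambda_*\Big(1+\big(\tfrac{32}\pi+o(1)\big)\,\varepsilon\log\tfrac1\varepsilon\Big).$$
Inverting this gives the fourth formula for $\varepsilon$.

### 8.5. The energy

By Pohozaev's identity, the action
$$\tfrac12\|\nabla u\|_2^2+\tfrac12\|u\|_2^2-\tfrac1{2^*}\|u\|_{2^*}^{2^*}-\tfrac\lambda q\|u\|_q^q$$
of $u_\lambda$ equals $\frac1N\|\nabla u_\lambda\|_2^2$. Since $u_\lambda$ is a critical point, the derivative of this action in $\lambda$ is $-\frac1q\|u_\lambda\|_q^q$. Therefore
$$\|\nabla U_1\|_2^2-\|\nabla u_\lambda\|_2^2=\frac Nq\int_{\lambda_*}^\lambda\|u_\mu\|_q^q\,d\mu\simeq\frac{N\beta}\gamma\int_{\lambda_*}^\lambda\varepsilon(\mu)^\gamma\,d\mu.$$
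By the formulas for $\varepsilon$, the last integral is asymptotic to $\big(1-\gamma/\min\{2,N-2\}\big)\lambda\varepsilon^\gamma$ if $\lambda_*=0$. It is asymptotic to $\frac12(\lambda-\lambda_*)\varepsilon$ if $(N,q)=(3,4)$. This completes the proof of Theorem 2. ∎
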